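\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Optimal Bounds for Orthogonal Geodesic Chords]{Optimal Length Bounds for Two Simple Orthogonal Geodesic Chords on a 2-Disk with Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riemannian 2-disk with convex boundary has two distinct simple orthogonal geodesic chords of lengths at most $4D$ and $6D$, where $D$ is the largest distance between a point of the disk and a point of its boundary. In particular, both lengths are bounded in terms of the diameter alone. We also show that neither constant can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal geodesic chord of a Riemannian manifold $M$ is a geodesic segment that meets $\partial M$ only at its two endpoints, and does so at right angles. Such chords are the one-dimensional free boundary minimal submanifolds, and they also describe the brake orbits of Hamiltonian systems \cite{ggp}. Here $M$ will be a smooth 2-disk with convex boundary, by which we mean that $\partial M$ has non-negative geodesic curvature. W. Bos \cite{bos} proved that a convex $n$-disk has $n$ orthogonal geodesic chords. In dimension two, J. Hass and P. Scott \cite{hs} and D. Ko \cite{ko} showed that there are two simple ones. An ellipse has no others.

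We are concerned with the lengths of these two chords. The analogous question on a 2-sphere of diameter $d$ goes back to C. Croke \cite{croke}. Y. Liokumovich, A. Nabutovsky and R. Rotman \cite{lnr} found three simple closed geodesics of length at most $20d$, and I. Beach \cite{loops} obtained diameter bounds for two simple geodesic loops at a given point. For a convex 2-disk of diameter $d$, boundary length $P$ and area $A$, Beach \cite{beach} found a simple orthogonal geodesic chord of length at most $4d+P$. She also found a second one, whose length is bounded by $2d$, $6d+2P$, $8d+2P$ or $2d+2P+686\sqrt A$, according to which of four cases occurs. Bounds for a single chord in higher dimensions, which depend on the geometry of the boundary, appear in \cite{bcgrs}.

We remove the dependence on both $P$ and $A$. Let
$$
r=\max_{x\in M}\dist(x,\partial M),\qquad D=\max_{x\in M,\ y\in\partial M}\dist(x,y),
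$$
so that $r\le D\le d$. The quantity $D$ is also used in \cite{lnr}.

\begin{theorem}\label{thm:main}
A Riemannian $2$-disk with convex boundary admits two distinct simple orthogonal geodesic chords of respective lengths at most $D+3r$ and $2D+4r$.
\end{theorem}

\begin{corollary}\label{cor:main}
A Riemannian $2$-disk with convex boundary admits two distinct simple orthogonal geodesic chords of respective lengths at most $4D\le 4d$ and $6D\le 6d$.
\end{corollary}

The constants in front of $D$ are optimal, even if self-intersections are allowed.

\begin{theorem}\label{thm:sharp}
For every $\epsilon>0$ there are Riemannian $2$-disks with strictly convex boundary of each of the following kinds.
\begin{enumerate}
\item Every orthogonal geodesic chord is longer than $(4-\epsilon)D$, and all but one are longer than $(6-\epsilon)D$.
\item Every orthogonal geodesic chord is longer than $(3-\epsilon)d$, and all but one are longer than $(4-\epsilon)d$.
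\end{enumerate}
\end{theorem}

It is suggested in \cite{beach}, on the basis of the disks of S. Frankel and M. Katz \cite{fk}, that some dependence on area may be needed. Those disks obstruct short sweepouts, but by Theorem \ref{thm:main} they still have two short simple chords. It is also suggested there, by analogy with \cite{bck}, that the shortest chord can be longer than $2d$, and Theorem \ref{thm:sharp} confirms this. We do not determine the best constants in front of $d$: the first lies in $[3,4]$ and the second in $[4,6]$. Unlike \cite{beach}, we make no claim about Morse indices, and on disks of very small area the bound in \cite{beach} involving $A$ can be smaller than ours.

The proof of Theorem \ref{thm:main} follows the plan of \cite{beach}, which adapts those of \cite{croke} and \cite{lnr}. We cut $M$ into sectors along minimizing geodesics from a point farthest from $\partial M$, and contract the sectors by a curve shortening flow. The aim is to produce a smooth version of the radial sweepouts of \cite{beach}.

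\begin{definition}
A radial sweepout of $M$ is the family of images $\Gamma_\theta$, $\theta\in S^1$, of the radii of the closed unit disk under a diffeomorphism onto $M$, where every $\Gamma_\theta$ is required to meet $\partial M$ orthogonally.
\end{definition}

We depart from \cite{beach} in two places. First, our radial curves do not travel along $\partial M$. They follow a minimizing geodesic towards the point where a sector disappears, and then turn along a curve of the flow. This removes $P$. The use of a minimizing geodesic across a monotone family of convex curves is an idea of M. Maeda \cite{maeda}, as used in \cite{lnr}. Second, when one sector fails to contract we do not try to sweep it out. A mountain pass argument in the rest of the disk already gives a second chord, and this removes $A$.

In Section \ref{sec:flow} we recall the flow and reduce to strictly convex boundaries. In Section \ref{sec:sweep} we construct the sweepout (Lemma \ref{lem:main}), and in Section \ref{sec:tight} we deduce Theorem \ref{thm:main}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:sharp}.

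\section{Results}

\subsection{The Free Boundary Curve Shortening Flow}\label{sec:flow}

Until Section \ref{sec:examples}, a \emph{chord} is a simple orthogonal geodesic chord. An \emph{admissible arc} is a smooth embedded arc that meets the boundary exactly at its endpoints, and does so orthogonally. We write $L$ for length and $k$ for geodesic curvature. The free boundary curve shortening flow moves an admissible arc by its curvature vector, keeping it admissible. Its long-time behaviour was determined by M. Langford and J. Zhu \cite{lz} in the plane and by Ko on surfaces.

\begin{theorem}[Theorem 1.4 of \cite{ko}]\label{thm:ko}
Suppose $\partial M$ is strictly convex, and let $c_t$, $0\le t<T$, be the maximal flow of an admissible arc. Either $T=\infty$ and $c_t$ converges smoothly to a chord, or $T<\infty$ and $c_t$ shrinks to a point of $\partial M$, converging after rescaling to a semicircle. \qed
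\end{theorem}

We also use the following standard consequences of parabolic theory and the maximum principle (see \cite{stahl,ko}). The flow depends continuously on the initial arc, and $\frac{d}{dt}L(c_t)=-\int_{c_t}k^2$. Disjoint arcs remain disjoint. If $k\ge0$ on $c_0$ and $k$ is not identically zero, then $k>0$ for all $t>0$.

In the second case of Theorem \ref{thm:ko} we say that the arc \emph{vanishes}. An oriented arc vanishes \emph{to the left} or \emph{to the right}, according to which of its sides has area tending to zero. Both conditions are open. Indeed, all sufficiently short admissible arcs vanish, and each of them has a side of small area that varies continuously with the arc.

If $\partial M$ is only convex, we attach a collar, as in \cite{gz}. In Fermi coordinates along $\partial M$ the metric is $d\rho^2+f(\rho,\theta)^2d\theta^2$, with $\rho\le0$ on $M$. Extend $f$ smoothly to $0\le\rho\le\epsilon$ so that $\partial_\rho f>0$ at $\rho=\epsilon$, keeping $f$, $1/f$ and the first derivatives of $f$ bounded independently of $\epsilon$. The resulting disk $M_\epsilon$ has strictly convex boundary. Its invariants are $r_\epsilon=r+\epsilon$ and $D_\epsilon\le D+2\epsilon$. Every chord of $M$ is prolonged to a chord of $M_\epsilon$ by two normal segments.

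\begin{lemma}\label{lem:collar}
Let $\epsilon_j\to0$, and let $c_j$ be admissible arcs in $M_{\epsilon_j}$ with bounded lengths and $\int_{c_j}k^2\to0$. Then a subsequence converges in $C^1$ to a chord of $M$. If the $c_j$ are chords, then all but finitely many are prolongations of chords of $M$.
\end{lemma}

\begin{proof}
The Christoffel symbols are uniformly bounded, so a subsequence converges in $C^1$. The limit $\beta$ starts out as a geodesic orthogonal to $\partial M$. Along a geodesic near $\partial M$, convexity gives $u''\le Ku$ for $u=\dist(\cdot,\partial M)$ and some constant $K$. Hence $u$ and $u'$ cannot vanish together unless $u\equiv0$, and the first return of $\beta$ to $\partial M$ is transverse. Near that point $c_j$ crosses the collar and ends. Thus $\beta$ is an orthogonal geodesic chord.

As a limit of embedded arcs, $\beta$ has no transverse self-intersections. A tangential one would force it to be a closed geodesic or to reverse direction, so $\beta$ is simple. Finally, a chord $c_j$ begins and ends with normal segments of the collar. If it is $C^1$-close to $\beta$, it stays in the interior of $M$ between these segments.
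\end{proof}

In particular, the chords of $M$ of length at most a given number form a compact set.

\subsection{Building a Radial Sweepout}\label{sec:sweep}

In this section $\partial M$ is strictly convex. Two minimizing geodesics from an interior point $x$ to $\partial M$ meet only at $x$, and they cut $M$ into two regions. A region whose angle at $x$ is less than $\pi$ will be called a \emph{wedge}. Round its corner convexly, close to $x$, to obtain a shorter admissible arc $c_0$ with $k\ge0$. The flow $c_t$ moves strictly monotonically into the wedge. We call the wedge \emph{free} if $c_0$ vanishes and \emph{blocked} otherwise. A blocked wedge contains a chord that is disjoint from its two sides and shorter than $2\dist(x,\partial M)$.

\begin{lemma}\label{lem:cross}
Suppose the flow in a free wedge shrinks to $z\in\partial M$. Let $\sigma$ be a minimizing geodesic from $x$ to $z$. Then $\sigma$ lies in the wedge and meets $c_0$ only in the rounded part. After its last point on $c_0$, it crosses each $c_t$, $t>0$, exactly once and transversely.
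\end{lemma}

\begin{proof}
Both $\sigma$ and the sides of the wedge are minimizing geodesics from $x$, so they do not meet again. This proves the first statement. The arcs $c_t$ foliate the region between $c_0$ and $z$, so we may regard $t$ as a function there. The curvature vector of $c_t$ is non-zero and points towards increasing $t$. Hence every critical point of $t$ along a geodesic is a strict local maximum. Along $\sigma$, the function $t$ tends to its supremum at $z$. A local maximum would therefore be followed by a local minimum, so there are no critical points.
\end{proof}

\begin{lemma}\label{lem:main}
For every $\epsilon>0$, at least one of the following holds.
\begin{enumerate}
\item $M$ has two distinct chords of length at most $D+3r+\epsilon$.
\item $M$ has a radial sweepout with $L(\Gamma_\theta)\le D+2r+\epsilon$ for all $\theta$, and $L(\Gamma_\theta)=r$ for some $\theta$.
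\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (1) fails. Below, $o(1)$ denotes an error that can be made as small as we like by our choices.

\emph{Step 1: sectors.} Let $q$ be a point at distance $r$ from $\partial M$. By Berger's lemma (in the form of Lemma 2 of \cite{beach}), every closed half-plane of $T_qM$ contains the direction of a minimizing geodesic from $q$ to $\partial M$. If no two of these directions are opposite, then three of the geodesics cut $M$ into sectors with angles less than $\pi$. Otherwise two of them form a chord $\beta$ of length $2r$. In that case we cut $M$ along $\beta$, and also along one further minimizing geodesic from $q$ on each side of $\beta$ that contains one.

A sector with angle less than $\pi$ is a wedge. We claim that a sector $\Omega$ with angle $\pi$ contains a wedge whose vertex is arbitrarily close to $q$ and whose sides are arbitrarily close to the two halves of $\beta$.

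Take a small semicircle about $q$ in $\Omega$. A minimizing geodesic to $\partial M$ from an interior point of this semicircle is disjoint from $\beta$. It is close to one of the halves of $\beta$, since no minimizing geodesic from $q$ enters the interior of $\Omega$. By connectedness, some interior point $x$ of the semicircle has one such geodesic close to each half. If these two geodesics were opposite, they would form a second chord of length at most $2r$. If they bounded a wedge containing $\beta$, that wedge would be blocked, because its flow cannot meet $\beta$. This would give a chord shorter than $\beta$. Both possibilities imply (1), so the two geodesics bound a wedge in $\Omega$, as claimed.

We now have a wedge in each sector. Round their corners within distance $o(1)$ of $q$.

\emph{Step 2: free sectors.} Suppose the wedge in $\Omega$ is free. We claim that $\Omega\setminus\{q\}$ is smoothly foliated by arcs from $q$ to $\partial M$ of length at most $D+2r+o(1)$. These arcs include the two sides of $\Omega$, are geodesic near $q$, and are orthogonal to $\partial M$.

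Use the notation of Lemma \ref{lem:cross} and fix a small $t_0>0$. The arc $c_{t_0}$ is a graph over the sides of $\Omega$ away from $q$, and near $q$ both are graphs over a common line. Interpolating between them fills the thin region that they bound. Together with the arcs $c_t$, $t\ge t_0$, this fills $\Omega\setminus\{z\}$ with disjoint leaves of length at most $2r+o(1)$, orthogonal to $\partial M$. Join $q$ to $\sigma\cap c_{t_0}$ by an arc of length $o(1)$ transverse to the new leaves, and continue along $\sigma$. The resulting curve $\tilde\sigma$ from $q$ to $z$ crosses each leaf once, and $L(\tilde\sigma)\le D+o(1)$.

Each point of $\Omega\cap\partial M$ is reached from $q$ by following $\tilde\sigma$ and then turning along a leaf. These paths have length at most $D+2r+o(1)$, and they overlap only along $\tilde\sigma$. To separate them, take coordinates $(u,t)$ in which the leaves are the level sets of $t$ and $\tilde\sigma=\{u=0\}$. Consider the trajectories of
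$$
u\,\partial_u+\psi(u)\,\partial_t,
$$
where $\psi\ge0$ is supported in a short interval and $\psi(0)>0$. Both $|u|$ and $t$ are monotone along a trajectory, and $t$ changes only near $\tilde\sigma$. So the length bound changes by $o(1)$ as the support of $\psi$ shrinks.

The coordinates degenerate at $q$ and $z$, so we use this vector field only outside neighbourhoods of these points of diameter $o(1)$. After rescaling, the neighbourhoods are close to a Euclidean sector and, by Theorem \ref{thm:ko}, to a Euclidean half-disk. Inside them we continue the trajectories as a fan from $q$ and as a fan ending orthogonally on $\partial M$. This costs $o(1)$ and proves the claim.

If all the wedges are free, we match these foliations smoothly along the sides of the sectors by a partition of unity. This gives (2), since the sides have length $r$.

\emph{Step 3: blocked sectors.} Suppose some wedge is blocked. If there is a chord of length $2r$ through $q$ as in Step 1, or if a second wedge is blocked, then (1) holds. So there are three sectors $\Omega_1,\Omega_2,\Omega_3$ with angles less than $\pi$, and only one of them, say $\Omega_3$, is blocked. Let $\gamma_i$ be the geodesic from $q$ that is not a side of $\Omega_i$, and let $\beta\subset\Omega_3$ be the limit of the flow in $\Omega_3$. A geodesic passing very close to the corner of $\Omega_3$ must cross one of its sides. Hence the distance from $q$ to $\beta$ has a positive lower bound independent of the rounding.

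Let $P_s$, $0\le s\le1$, be the foliation of $\Omega_1$ from Step 2, with $P_0=\gamma_2$ and $P_1=\gamma_3$. Rounding $\gamma_1\cup P_s$ near $q$ gives a continuous family of admissible arcs $c^s$ with
$$
L(c^s)\le D+3r+o(1).
$$
We may take $c^0$ and $c^1$ to be the rounded boundaries of $\Omega_3$ and $\Omega_2$. All the $c^s$ lie on the same side of $\beta$ as $q$.

The set of $s$ for which $c^s$ vanishes is open and contains $1$. The set of $s$ for which the flow of $c^s$ converges to $\beta$ contains $0$, and it is open as well. Indeed, such a flow eventually lies strictly between $c^0$ and $\beta$ and separates them, and the same is then true for nearby $s$. From that moment on, these arcs are trapped between $\beta$ and the flow of $c^0$, which converges to $\beta$.

Since $[0,1]$ is connected, some $s$ lies in neither set. By Theorem \ref{thm:ko}, the flow of $c^s$ converges to a chord other than $\beta$. This gives (1), contrary to our assumption.
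\end{proof}

\subsection{Tightening the Sweepout}\label{sec:tight}

As in \cite{lnr,beach}, pairs of radial curves give the families needed for a Lyusternik--Schnirelmann argument.

\begin{lemma}\label{lem:pairs}
Given a radial sweepout and $\epsilon>0$, there is a continuous family of oriented admissible arcs $c_{\theta\theta'}$, $\theta\ne\theta'$, such that $c_{\theta'\theta}$ is the reverse of $c_{\theta\theta'}$ and
$$
L(c_{\theta\theta'})\le L(\Gamma_\theta)+L(\Gamma_{\theta'})+\epsilon .
$$
As $\theta'$ approaches $\theta$, the arcs shrink uniformly to points. Their small side is on the left for one direction of approach and on the right for the other.
\end{lemma}

\begin{proof}
Let $F$ be the diffeomorphism defining the sweepout. Let $\phi$ be a radial diffeomorphism of the unit disk that maps the disk of radius $1-\mu$ linearly onto the disk of radius $\mu$. Define $c_{\theta\theta'}$ as the image under $F\circ\phi$ of the geodesic from $\theta$ to $\theta'$ in the Poincar\'e model. The radius is monotone on each half of this geodesic, and outside the disk of radius $1-\mu$ the polar angle varies by $O(\mu)$. The part inside that disk has an image of length $O(\mu)$. Now take $\mu$ small.
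\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L_1=D+3r$ and $L_2=2D+4r$, and apply Lemma \ref{lem:main} to $M_\epsilon$. Suppose that its first case occurs for arbitrarily small $\epsilon$. By Lemma \ref{lem:collar}, $M$ then has two distinct chords of length at most $L_1+O(\epsilon)$. The theorem follows from compactness and the inequality $L_1<L_2$.

We may therefore assume that the second case occurs for all small $\epsilon$. Let $c_{\theta\theta'}$ be the family in $M_\epsilon$ given by Lemma \ref{lem:pairs}. Fix $\theta$ with $L(\Gamma_\theta)=r_\epsilon$, and let $\theta'$ go once around the circle. The arcs vanish to the left near one end of this interval and to the right near the other. Both conditions are open, so some arc does not vanish, and it converges to a chord of length at most $L_1+O(\epsilon)$. Letting $\epsilon\to0$, we obtain a chord $\beta$ of $M$ with $L(\beta)\le L_1$.

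Suppose that $\beta$ is the only chord of $M$ of length at most $L_2$, and let $M^\pm$ be its two sides. Call an oriented arc \emph{positive} if its left side differs from $M^+$ by a set of area less than $A/4$, and \emph{negative} if the same holds for $M^-$. By Lemma \ref{lem:collar} there is $\delta>0$ such that, for all small $\epsilon$, every admissible arc $c$ in $M_\epsilon$ with
$$
|L(c)-L(\beta)|\le\delta,\qquad \int_ck^2\le2\delta
$$
is positive or negative. We may assume that $2\sqrt{\delta(L(\beta)+\delta)}<A/8$. Now fix $\epsilon$ so small that every chord of $M_\epsilon$ of length at most $\max L(c_{\theta\theta'})$ has length within $\delta/2$ of $L(\beta)$, and has sides that differ from those of $\beta$ by area less than $A/8$. This is possible by Lemma \ref{lem:collar}, because $\max L(c_{\theta\theta'})\le L_2+O(\epsilon)$.

The set $Z$ of parameters whose arcs do not vanish is compact and non-empty. Write $Z=Z_+\sqcup Z_-$ according to the sign of the limiting chord. We claim that $Z_+$ is open in $Z$. For a parameter in $Z_+$, there is a time $t_0$ at which the arc is shorter than $L(\beta)+\delta$ and its left side is within area $A/8$ of $M^+$. The same holds for any nearby parameter in $Z$, whose flow then satisfies
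$$
\int_{t_0}^\infty\!\!\int_{c_t}k^2\le2\delta .
$$
Each interval $[t_0+j,t_0+j+1]$ thus contains a time at which $c_t$ is positive or negative. By the Cauchy--Schwarz inequality, the area swept out in any two units of time after $t_0$ is at most $2\sqrt{\delta(L(\beta)+\delta)}<A/8$. So $c_t$ is positive at the first of these times, and by induction at all of them. This proves the claim. By symmetry, $Z_+$ and $Z_-$ are both compact.

Compactify the annulus $\{\theta\ne\theta'\}$ by adding one point at each end. This gives a round sphere on which reversal of orientation acts as the antipodal map. The complement of $Z$ is the disjoint union of two open sets $U_+$ and $U_-$, corresponding to vanishing to the left and to the right. The antipodal map exchanges $U_+$ with $U_-$ and $Z_+$ with $Z_-$. Define $f_1=\pm\dist(\cdot,Z)$ on $U_\pm$ and $f_1=0$ on $Z$, and let $f_2=\dist(\cdot,Z_-)-\dist(\cdot,Z_+)$. Then $(f_1,f_2):S^2\to\mathbb R^2$ is continuous, odd and nowhere zero. This contradicts the Borsuk--Ulam theorem.
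\end{proof}

\subsection{The Extremal Examples}\label{sec:examples}

We first build a singular sphere $X$ with a point $p$ such that all of $X$ lies within about $\pi/2$ of $p$, but there is at most one geodesic loop at $p$ noticeably shorter than $3\pi$. We then replace $p$ by a thin neck. The sphere consists of three \emph{legs} and three \emph{caps}. It depends on parameters $\delta,\lambda,\eta,\eta'$, each of which will be small in terms of the preceding ones.

\emph{Two short legs.} Let $\chi$ be a smooth cutoff function that equals $1$ near $0$ and vanishes on $[\pi/4,\pi]$. Let $N$ be the sphere of revolution
$$
d\rho^2+a(\rho)^2d\theta^2,\qquad a(\rho)=(1+\lambda\chi(\rho))\sin\rho,\qquad 0\le\rho\le\pi,
$$
with a cone point $n$ at $\rho=0$. A geodesic with Clairaut constant $J=a^2|\dot\theta|\in(0,1)$ changes its longitude by $\pi$ while crossing the southern hemisphere. Let $\Phi(J)$ be the corresponding change in the northern hemisphere. The curvature is constant near $n$, and the explicit geodesics there show that $\Phi$ is smooth in $(J,\lambda)$ up to $J=0$, where it equals $\Phi_0=\pi/(1+\lambda)$. Moreover, $\Phi=\pi$ when $\lambda=0$ or $J\ge\sin(\pi/4)$. Hence there is a constant $K$ with
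\begin{equation}\label{eq:phi}
|\Phi(J)-\Phi_0|\le K\lambda J .
\end{equation}
Set
$$
\kappa=\pi-\Phi_0,\qquad \Theta=\Phi_0+\kappa/6,\qquad \theta_*=\Phi_0+\kappa/3 .
$$
In the coordinates $(\rho,\theta)$, let $q=(\pi/2-\delta,0)$ and $s=(\pi-\eta,\theta_*)$. Let $q_B$ be the point of longitude $\Theta$ that is equidistant from $n$ and $s$. The leg $B$ is the geodesic quadrilateral $n\,q\,s\,q_B$, which is the region $0\le\theta\le\Theta$ when $\eta=0$. The leg $B'$ is its mirror image under $\theta\mapsto-\theta$. These two legs share the side $\gamma_1=qn$. Put $\gamma_2=qs$, and let $\gamma_2'$ be its mirror image.

\emph{A long leg.} Let $b$ be a smooth non-decreasing function that equals $\sin\rho$ on $[0,\pi/4]$ and $1$ on $[1,\infty)$. Give the region
$$
0\le\theta\le100,\qquad 0\le\rho\le L(\gamma_2)-\eta'\theta
$$
the metric $d\rho^2+b(\rho)^2d\theta^2$. Its edge $\rho=L(\gamma_2)-\eta'\theta$ is a straight line in a flat region. The leg $G$ is the double across this edge. We call the ends of the edge $q$ (at $\theta=0$) and $q_G$, and we glue the two sides of $G$ at $q$ to $\gamma_2$ and $\gamma_2'$.

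We call $B$ and $B'$ \emph{tilted} if $\eta>0$, and $G$ tilted if $\eta'>0$. A tilted leg $E$ has angle less than $\pi$ at $q$ and greater than $\pi$ at $q_E$. In an untilted leg both angles equal $\pi$, and the curves of constant $\theta$ are geodesics, which we call \emph{meridians}.

\emph{The caps.} The two sides of a leg $E$ at $q_E$ have the same length $l\approx\pi/2$. Write its angle there as $2\pi-\omega$, so that $\omega\approx\pi$. To these sides we glue the bigon
$$
d\rho^2+e(\rho)^2d\psi^2,\qquad 0\le\rho\le l,\quad 0\le\psi\le\omega,
$$
with the vertex $\rho=l$ at $q_E$. Here $e$ is positive on $(0,l)$, equals $2\sin\rho$ near $0$, equals $l-\rho$ near $l$, and depends smoothly on $l$.

The result is a sphere $X$ in which all the points $\rho=0$, together with $s$ and its mirror image, become a single point $p$. We refer to $q,q_B,q_{B'},q_G$ as the \emph{vertices}. The total angle is $2\pi$ at each $q_E$ and about $3\pi$ at $q$. Near $p$, the space is a cone of curvature $1$ and large angle, to which each cap contributes about $2\pi$. Every point of $X$ is within $\pi/2+o(1)$ of $p$.

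The pieces have geodesic sides and all total angles are at least $2\pi$. So small balls in $X$ are CAT$(K')$ for some constant $K'$, uniformly in the parameters, and limits of geodesics are geodesics (see \cite{bh}). Here a geodesic through a cone point must leave an angle of at least $\pi$ on both sides. A geodesic that passes close to $p$ without hitting it turns around $p$ through an angle $\pi-o(1)$.

Fix a small $\epsilon>0$. A \emph{loop} is a geodesic from $p$ to $p$ that does not meet $p$ in between. It is \emph{short} if its length is at most $3\pi-\epsilon$.

\begin{lemma}\label{lem:untilted}
If $\eta=\eta'=0$, $\delta$ is small and $K\lambda\le\tan\delta$, then every short loop is a meridian.
\end{lemma}

\begin{proof}
We first show that no geodesic joins $q$ to $q_B$ through the interior of $B$. Such a geodesic would meet the equator of $N$ at longitude $\Theta$. Let $J>0$ be its Clairaut constant, and let $I$ be its change in longitude between the latitude of $q$ and the equator. Then $\sin I=J\tan\delta/\sqrt{1-J^2}$, so $J\tan\delta\le I\le\pi/2$. Its first intersection with the equator is at longitude $I$ or $\Phi(J)-I$. Both are at most $\Phi_0<\Theta$, by \eqref{eq:phi}. All later intersections are at longitudes greater than $\pi>\Theta$.

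A geodesic from $p$ into the interior of a leg is a meridian. Every other geodesic from $p$ runs straight to a vertex. Two such segments that join to form a geodesic form a boundary meridian of a leg. Therefore a short loop that is not a meridian contains an arc $\sigma$ between two consecutive visits to vertices, and
$$
L(\sigma)\le2\pi-\epsilon+2\delta .
$$
Since $\sigma$ avoids $p$, it starts into the interior of a leg. There $\theta$ is strictly monotone, so $\sigma$ crosses the entire leg. This leg is not $G$. Indeed, in $G$ we have $|\dot\theta|\le\sqrt2$ where $\rho\ge\pi/4$, while each of the at most five visits of $\sigma$ to $\rho<\pi/4$ changes $\theta$ by at most $\pi$. The same reasoning applies to the reverse of $\sigma$. Hence $\sigma$ begins and ends with a crossing of $B$ or $B'$, and by the first paragraph these two crossings do not overlap.

As $\delta,\lambda\to0$, the leg $B$ tends to a round hemisphere in which $q$ and $q_B$ are antipodal. A crossing that starts at a vertex then behaves in one of two ways. Either it tends to a semicircle of length $\pi$ ending at the other vertex, or it follows $\partial B$ towards $p$ and turns around $p$ through an angle $\pi-o(1)$. Two crossings of the second kind require different passages near $p$, and such passages are separated by a length of at least $\pi-o(1)$. Each vertex is at distance $\pi/2+o(1)$ from $p$. For every combination of the two kinds we get $L(\sigma)\ge2\pi-o(1)$, a contradiction.
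\end{proof}

We now tilt the legs, which destroys the meridians.

\begin{lemma}\label{lem:deflect}
Let $m$ be an oriented meridian of an untilted leg $E$. After a small change of $\eta$ and $\eta'$, let $\zeta$ be a geodesic from $p$ that closely follows $m$. Then either $E$ is still untilted and $\zeta$ is a meridian, or $\zeta$ misses $p$ at the end of $m$ and turns around $p$ in the direction in which the longitude of $E$ decreases. (On $B'$ we use $-\theta$ as the longitude.)
\end{lemma}

\begin{proof}
Assume that $\zeta$ is not a meridian. Let $\gamma$ be the side of $E$ that joins $q$ to the final end of $m$. Within the legs, the sides are free of conjugate points. So once $\zeta$ has crossed or left a side, it cannot meet that side again before passing $p$. In particular, the conclusion holds whenever $\zeta$ leaves $E$ across $\gamma$.

Suppose $\zeta$ starts into the interior of $E$, which must then be tilted. If $E=G$, then $\theta$ is constant along $\zeta$ up to the doubling edge and strictly decreasing afterwards. If $E=B$ and $\zeta$ starts at $s$, then $\theta$ is strictly decreasing throughout. If $E=B$ and $\zeta$ starts at $n$, then $\theta\in(0,\Theta)$ is constant, so $\zeta$ leaves $B$ across $\gamma=qs$. The conclusion holds in each case, and $B'$ is symmetric.

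If $\zeta$ starts along a side leading to $q$, it leaves $q$ on the far side of $\gamma$, because the angle of $E$ at $q$ is at most $\pi$. If it starts in the closed cap of $E$, it passes through $q_E$ into the interior of $E$, because $\omega\le\pi$. It then stays on the inner side of $q_Ep$, which again gives the conclusion. Finally, a geodesic that starts into the interior of a neighbouring leg passes $q$ on the other side, and so does not follow $m$.
\end{proof}

\begin{lemma}\label{lem:oneloop}
For suitable parameters, $X$ has at most one short loop. Any such loop is longer than $2\pi-\epsilon$ and, apart from its endpoints, lies in the interior of $B\cup B'\subset N$.
\end{lemma}

\begin{proof}
Fix $\delta$ and $\lambda$ as in Lemma \ref{lem:untilted}.

\emph{Tilting $B$ and $B'$.} Keep $\eta'=0$, and consider a sequence of short loops with $\eta\to0$, none of which is a meridian of $G$. A subsequence converges to a concatenation of short loops, hence to one or two meridians. Lemma \ref{lem:deflect} rules out a single meridian. So the limit consists of two meridians $m_1,m_2$, and the loops turn around $p$ between them through an angle tending to $\pi$.

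This angle is too small to contain a cap. By Lemma \ref{lem:deflect}, applied to the loops and to their reverses, the turn leads towards decreasing longitude from both $m_1$ and $m_2$. Therefore $m_1$ and $m_2$ belong to two different legs, and their angles at $p$ with the common side of these legs add up to $\pi$.

Suppose the common side is $\gamma_2$. The angle of $B$ at $s$ is $\Theta<\pi$, so the meridian in $G$ lies in the interior of $G$. Every nearby geodesic from $p$ is then a meridian of $G$, which we have excluded. The same applies to $\gamma_2'$. So the common side is $\gamma_1$. The loops run from $s$, past $n$, to the mirror image of $s$, and the longitudes of $m_1$ and $m_2$ satisfy
$$
\theta_1+\theta_2=\Phi_0 .
$$

Consider a great circle arc from $s$ that reaches the equator after a change $x$ in longitude. Its Clairaut constant is given by
\begin{equation}\label{eq:J}
\frac{J}{\sqrt{1-J^2}}=\tan\eta\,\sin x .
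\end{equation}
For the two ends of our loops, the corresponding quantities $x_1$ and $x_2$ tend to $\theta_*-\theta_1$ and $\theta_*-\theta_2$.

Suppose the loops pass through $q$. By symmetry we may assume that they start along $\gamma_2$, so that $\theta_1=0$ and $\theta_2=\Phi_0$. At $q$ they leave an angle of at least $\pi$ on the side of $B$, so their Clairaut constant does not decrease there. Applying \eqref{eq:J} at both ends gives $\sin\theta_*\le\sin(\theta_*-\Phi_0)$. This says that $\sin(2\kappa/3)\le\sin(\kappa/3)$, which is false.

The loops are therefore geodesics of $N$ in the interior of $B\cup B'$. They satisfy
$$
\sin x_1=\sin x_2,\qquad x_1+\Phi(J)+x_2=2\theta_* .
$$
If $x_1+x_2=\pi$, then $\Phi(J)=\Phi_0-\kappa/3$, which is impossible for small $\eta$. So $x_1=x_2=x$ and $2x+\Phi(J(x))=2\theta_*$. The left side has derivative $2+O(\eta)$, so there is at most one solution. Thus for small $\eta>0$, which we now fix, there is at most one short loop $\ell$ other than the meridians of $G$. Its length is close to $2\pi$.

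\emph{Tilting $G$.} Now let $\eta'\to0$, which does not change $B\cup B'$. A sequence of short loops subconverges to $\ell$, or to one or two meridians of $G$, because $\ell$ followed by another loop is longer than $3\pi-\epsilon$. Lemma \ref{lem:deflect} again rules out a single meridian, and shows that two meridians would have to lie in different legs. Loops close to $\ell$ lie in $B\cup B'$, so they equal $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $X$ as in Lemma \ref{lem:oneloop}. Away from $p$, its metric is singular only along a compact subgraph of $\gamma_2$, $\gamma_2'$ and the sides of the caps. This graph is disjoint from $\ell$. Smooth the metric in a thin neighbourhood of the graph, keeping the curvature uniformly bounded above. This can be done by mollifying the logarithm of the conformal factor in isothermal coordinates (see \cite{resh}).

Near $p$ the metric is $d\rho^2+\sin^2\!\rho\,d\phi^2$. Fix $h\ge0$, and replace the ball $\rho\le\mu$ by a neck
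$$
d\rho^2+f(\rho)^2d\phi^2,\qquad -h\le\rho\le\mu,
$$
where $0<f\le\mu$, $f=\sin\rho$ near $\mu$, and $f'(-h)<0$. We obtain a smooth disk $M$ with strictly convex boundary. Every orthogonal geodesic chord of $M$ begins and ends with a radial segment running the full length of the neck.

Let $\mu$ and the size of the smoothing tend to zero, and consider orthogonal geodesic chords of length at most $3\pi+2h-\epsilon$. The part of such a chord between its first exit from the neck and its first return subconverges to a concatenation of short loops of $X$. By Lemma \ref{lem:oneloop}, the limit is $\ell$, traversed once. The same holds at the other end of the chord. Since $2L(\ell)>3\pi$, these two parts coincide.

Outside the neck, the chord therefore lies near $\ell$, where the metric was not changed. It extends radially to a short loop of $X$, which must be $\ell$. So $M$ has at most one orthogonal geodesic chord of length at most $3\pi+2h-\epsilon$, and such a chord is longer than $2\pi+2h-\epsilon$.

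With all parameters small, we also have
$$
D\le\pi/2+h+\epsilon,\qquad d\le\max\{\pi,\ \pi/2+h\}+\epsilon .
$$
Since $\epsilon$ is arbitrary, the choice $h=0$ proves (1), and the choice $h=\pi/2$ proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bck} F. Balacheff, C. Croke and M. Katz, \emph{A Zoll counterexample to a geodesic length conjecture}, Geom. Funct. Anal. 19 (2009).

\bibitem{loops} I. Beach, \emph{Short simple geodesic loops on a 2-sphere}, preprint, 2024.

\bibitem{beach} I. Beach, \emph{Short simple orthogonal geodesic chords on a 2-disk with convex boundary}, arXiv:2507.07797.

\bibitem{bcgrs} I. Beach, H. Contreras-Peruyero, E. Griffin, R. Rotman and C. Searle, \emph{Lengths of orthogonal geodesic chords on Riemannian manifolds}, arXiv:2509.19620.

\bibitem{bos} W. Bos, \emph{Kritische Sehnen auf Riemannschen Elementarraumst\"ucken}, Math. Ann. 151 (1963).

\bibitem{bh} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

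\bibitem{croke} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988).

\bibitem{fk} S. Frankel and M. Katz, \emph{The Morse landscape of a Riemannian disk}, Ann. Inst. Fourier 43 (1993).

\bibitem{ggp} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Orthogonal geodesic chords, brake orbits and homoclinic orbits in Riemannian manifolds}, Adv. Differential Equations 10 (2005).

\bibitem{gz} H. Gluck and W. Ziller, \emph{Existence of periodic motions of conservative systems}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press.

\bibitem{hs} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994).

\bibitem{ko} D. Ko, \emph{Existence and Morse index of two free boundary embedded geodesics on Riemannian 2-disks with convex boundary}, arXiv:2309.09896.

\bibitem{lz} M. Langford and J. J. Zhu, \emph{A distance comparison principle for curve shortening flow with free boundary}, arXiv:2302.14258.

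\bibitem{lnr} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Lengths of three simple periodic geodesics on a Riemannian 2-sphere}, arXiv:1410.8456.

\bibitem{maeda} M. Maeda, \emph{The length of a closed geodesic on a compact surface}, Kyushu J. Math. 48 (1994).

\bibitem{resh} Yu. G. Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, in Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.

\bibitem{stahl} A. Stahl, \emph{Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition}, Calc. Var. Partial Differential Equations 4 (1996).

\end{thebibliography}

\end{document}
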